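# 1-perfectly orientable planar, K₅-minor-free and K₄-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is 1-perfectly orientable if it has an orientation in which every out-neighbourhood is a clique. Brešar, Hartinger, Kos and Milanič characterized the K₄-minor-free graphs with this property and asked about planar graphs. We give a characterization by seventeen minimal forbidden induced minors. It holds in a class containing all K₅-minor-free graphs and all K₄-free graphs, and exactly thirteen of the obstructions are planar. We also prove that every 1-perfectly orientable graph has treewidth at most 2ω−2 and tree-independence number at most 2. Both bounds are sharp.

## 1. Introduction

Graphs are finite and simple, and vertex sets are identified with the subgraphs they induce. An orientation is *1-perfect* if every out-neighbourhood is a clique. A graph with such an orientation is *1-perfectly orientable* (1-p.o.). Chordal graphs and circular-arc graphs are examples.

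### Previous results

Skrien [12] asked for a characterization of 1-p.o. graphs. They can be recognized by 2-SAT [3] and described by excluding certain walks [13], but no explicit list of obstructions is known. Explicit characterizations exist for triangle-free graphs and line graphs [3], and for cographs and co-bipartite graphs [10].

Hartinger and Milanič [10] proved that the class is closed under induced minors. Their list of minimal forbidden induced minors includes:

- K₂,₃;
- F₁, two 4-cycles sharing an edge;
- F₂, two 4-cycles sharing a vertex;
- the *prism*, the complement of C₆;
- the *bipyramid*, a C₅ together with two nonadjacent vertices complete to it.

Brešar, Hartinger, Kos and Milanič [5] proved that a K₄-minor-free graph is 1-p.o. if and only if it has none of K₂,₃, F₁, F₂ as an induced minor. They also described how to construct these graphs. They asked for an extension to planar graphs, and showed that 1-p.o. planar graphs have treewidth at most 21.

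Dallard, Milanič and Štorgel bounded the treewidth of 1-p.o. graphs by a function of the clique number ω [6]. They later proved that the tree-independence number is at most 3 [7]. This means that some tree decomposition has no independent set of size 4 in a bag.

### New results

A *hole* is an induced cycle of length at least 4. A *hub* of a hole is a vertex adjacent to all of it, and a *wheel* is a hole together with one hub. An *atom* is a connected graph without a clique cutset. The *atoms of G* are its maximal induced subgraphs that are atoms.

Let 𝒞 be the class of graphs in which every atom is complete or K₄-free. It is hereditary and contains all K₄-free graphs. It also contains all K₅-minor-free graphs. Indeed, if an atom X properly contains a 4-clique K, then X−K is connected and every vertex of K has a neighbour in it.

We describe the new obstructions with three gadgets.

- E(x,y): add a path x–p–q–y, where p and q are new.
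- E(x,y|h): do the same, and join p and q to h.
- Λ(x|h): add a 4-cycle through x and three new vertices, and join the new vertices to h.

When both E(x,z|y) and E(y,z|x) are present, each has exactly one new vertex adjacent to both x and y. *Merging* means identifying these two vertices.

| Graph | Order | Construction |
|---|---|---|
| M₁ | 7 | edge xy; E(x,y); a new path p–r–q with p,q joined to x,y |
| M₂ | 8 | M₃ after merging |
| M₃ | 9 | triangle xyz; E(x,y), E(x,z∣y), E(y,z∣x) |
| M₄ | 10 | edge xy; E(x,y), Λ(x∣y), Λ(y∣x) |
| M₅ | 10 | triangle xyz; E(x,y), E(x,z∣y), Λ(z∣x) |
| M₆ | 12 | clique pqrs; E(r,s∣p), E(p,r∣q), E(q,s∣r), E(p,q∣s) |
| Bᵢ (i=0,1,2) | 11 | clique xyzv; E(x,z∣y), E(y,z∣x), Λ(v∣z); one neighbour v′ of v on the cycle of Λ is joined to exactly i of x,y |
| Bᵢ′ (i=0,1,2) | 10 | Bᵢ after merging |

None of these twelve graphs is in the list of [10]. Let 𝓕 consist of them together with K₂,₃, F₁, F₂, the prism and the bipyramid.

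**Theorem 1.** A graph in 𝒞 is 1-p.o. if and only if it has no induced minor in 𝓕. All seventeen members of 𝓕 are minimal forbidden induced minors. For K₅-minor-free graphs the list consists of the fifteen members other than B₂ and B₂′. For planar graphs it consists of the thirteen members other than B₀, B₁, B₂ and B₂′.

**Theorem 2.** Let G∈𝒞 be connected and 1-p.o. Every noncomplete atom of G is the intersection graph of arcs of a circle, with each point in at most three arcs. All but at most one of these atoms are wheels. Consequently, a connected graph in 𝒞 with no wheel among its atoms is 1-p.o. if and only if it arises from a circular-arc graph by repeatedly adding simplicial vertices.

These extend the obstruction theorem and the construction theorem of [5], respectively. The third result holds for all 1-p.o. graphs.

**Theorem 3.** Every 1-p.o. graph has a tree decomposition in which each bag is a union of two cliques and has at most 2ω−1 vertices. Thus its tree-independence number is at most 2 and its treewidth is at most 2ω−2. Every 1-p.o. K₅-minor-free graph has treewidth at most 4. All three bounds are attained, the last by a planar graph.

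Section 7 gives a 1-p.o. atom with ω=4 that is not a circular-arc graph. So the first assertion of Theorem 2 fails for K₅-free graphs. The example also contradicts the conjecture of [3], as stated in [10], that every 1-p.o. graph is an intersection graph of connected subgraphs of a cactus. Skrien's problem for arbitrary graphs is not solved here.

## 2. Preliminaries

Two sets are *anticomplete* if they are disjoint and no edge joins them. A path may be a single vertex. We write N(A) for the set of neighbours of A outside A, and N[A]=A∪N(A).

We use the following standard facts on atoms (see [11]) and chordal graphs (see [8]).

- **(A1)** A hole lies in a unique atom. This atom contains every vertex with two nonadjacent neighbours on the hole.
- **(A2)** If X is an atom of G and A is a component of G−X, then N(A) is a clique. Every other atom Y lies in N[A] for a unique such component, denoted A(X,Y).
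- **(A3)** In an atom, every non-universal vertex v lies on a hole. (A component of the non-neighbours of v has two nonadjacent neighbours.)
- **(A4)** A chordal graph can be built from any of its cliques by adding simplicial vertices. Hence, if an atom X contains all holes of G, then G can be built from X in this way.

A 1-perfect orientation extends to a new simplicial vertex by making that vertex a source. When constructing an orientation we may direct an edge both ways, since deleting an arc keeps out-neighbourhoods cliques.

In a 1-perfect orientation, every induced path is directed towards one of its vertices, and every hole is a directed cycle. For a connected set A, let In(A) be the set of vertices of N(A) with an out-neighbour in A. Let Out(A)=N(A)∖In(A).

**Lemma 4.** Consider a 1-perfect orientation and a connected set A.

(a) Some t∈A is reachable within A from every vertex of A. Every such t points to all of Out(A). In particular, Out(A)+t is a clique.

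(b) A non-hub with a neighbour on a hole has an out-neighbour on it.

(c) If the graph is connected and has a hole without a hub, then there is no sink.

*Proof.* (a) An induced path between two vertices of A gives them a common descendant, so t exists. Let x∈Out(A). If a→x and a→a′ with a,a′∈A, then a′ is adjacent to x, and hence a′→x. Following a directed path to t gives t→x.

(b) Apply (a) to the hole, where every vertex can serve as t.

(c) By (b), the set of vertices with an out-neighbour on the hole is closed under taking out-neighbours. So no sink is reachable from the hole. By (a), a sink would be reachable from every vertex. ∎

A *hole edge* is an edge of some hole. Suppose the hole edges are oriented so that every hole is a directed cycle. Call an induced path x₀…xₙ, with n≥2, *bad* if its end edges are hole edges oriented x₁→x₀ and xₙ₋₁→xₙ. A 1-perfect orientation has no bad path. The following converse uses the 2-SAT formulation of [3].

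**Lemma 5.** If the hole edges of G have such an orientation with no bad path, then G is 1-p.o.

*Proof.* Call a walk *straight* if any three consecutive vertices form an induced path. A straight walk that is not an induced path uses a hole edge: its shortest subwalk that is not an induced path consists of all but one edge of a hole.

Being 1-perfect is the 2-SAT condition that v→x implies y→v for every induced path x–v–y. Suppose it is unsatisfiable. Then some strong component of the implication digraph is closed under negation [2]. Walks in that digraph correspond to straight walks of G. So this component contains a hole edge in both directions.

Hence some straight walk begins by traversing a hole edge backwards and ends by traversing a hole edge forwards. A shortest such walk has no other hole edge. It is therefore an induced path, since otherwise it would use three consecutive hole edges. This path is bad. ∎

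## 3. Proof of Theorem 3

Call a tree decomposition *good* if its bags are as in the theorem. We use induction on the number of vertices, and may assume that G is connected and not complete. Fix a 1-perfect orientation.

Call a connected set A *screened* if there is a nonempty connected set B, anticomplete to A, with In(A)⊆N(B). No vertex has out-neighbours in both A and B, so In(A)⊆Out(B). By Lemma 4, both In(A) and Out(A) are then cliques of size at most ω−1.

**Claim.** If A is screened, then N[A] has a good decomposition with a bag containing N(A).

We use induction on |A|. If N(A) is a clique, apply the outer induction to N[A], which misses B. Every clique lies in a bag, so we are done.

Otherwise some z∈In(A) has a non-neighbour in Out(A). Let R be the set of vertices of A complete to Out(A). It is nonempty by Lemma 4. Let Q be the component of (A∖R)+z containing z, and put T=N(Q)∩A. Then ∅≠T⊆R.

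A vertex of R points to all of Out(A), whereas no vertex of Q is complete to Out(A). So no vertex of R has an out-neighbour in Q. Thus T⊆Out(Q), and T is a clique. It follows that

Ω = In(A) ∪ (Out(A)∪T)

is a union of two cliques and has at most 2ω−1 vertices.

Let A′ be a component of A−T. Then N(A′)⊆Ω, and A′ is either contained in Q or anticomplete to Q.

- In the first case In(A′)⊆In(A), so B screens A′.
- In the second case In(A′)⊆(In(A)−z)∪T, so the connected set B∪Q screens A′.

Attach the decompositions of the graphs N[A′] to a new bag Ω. This proves the claim.

Now let S be an inclusion-minimal cutset. Every component of G−S has neighbourhood S and is screened by any other component. Attach their decompositions to a bag S. The result is good.

In a K₅-minor-free graph, each atom is K₄ or is K₄-free. Treewidth is the maximum over the atoms, which gives the bound 4.

For sharpness, C₄ has tree-independence number 2. For n≥3k+1, the k-th power of Cₙ is a 2k-regular circular-arc graph with ω=k+1, so its treewidth is at least 2ω−2. The octahedron is a planar 4-regular circular-arc graph. ∎

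## 4. Holes and the obstructions

**Lemma 6.** No member of 𝓕 is 1-p.o.

*Proof.* The five old graphs are covered by [10]. In a 1-perfect orientation, E(x,y) and E(x,y|h) force x or y to point to a new vertex of the gadget. Likewise Λ(x|h) forces x to do so.

In M₁,…,M₄, each of x,y lies on a hole avoiding the other. Its out-neighbour on that hole prevents it from pointing into E(x,y).

In M₅, the vertex z points into Λ, so its only other possible out-neighbour is x. Hence x points into E(x,z|y), and y points into E(x,y). Now yz cannot be oriented.

In M₆, the four gadgets force four distinct vertices of the clique to point into them. Each of these has at most one out-neighbour in the clique, which has six edges.

In Bᵢ and Bᵢ′, both x and y point to the cycle of Λ, by Lemma 4(b). So z points into both E-gadgets, and has two nonadjacent out-neighbours. ∎

Call a graph *admissible* if it has no induced minor in 𝓕. Every 1-p.o. graph is admissible. Below, "we obtain M" means that M is an induced minor. Surplus edges of paths and holes are contracted without further mention.

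For a hole C and a set A disjoint from it, write I(A)=N(A)∩C. If I(x) is a path with at least three vertices, replacing its interior by x gives another hole. We call this *rerouting C through x*. Part (a) of the next lemma is well known; compare [4].

**Lemma 7.** Let C be a hole in an admissible graph G, and let A,A′ be disjoint connected sets outside C.

(a) I(A) is empty, a path, or all of C.

(b) If an edge joins A to A′, and I(A) and I(A′) are nonempty, then I(A)∩I(A′)≠∅.

(c) If A is a component of G−N[C], then of any two nonadjacent vertices of N(A), one is a hub of C.

*Proof.* (a) Otherwise there are p,q∈C∖I(A) such that C−{p,q} has two components, both meeting I(A). These components and p,q,A give K₂,₃.

(b) Otherwise I(A) and I(A′) are consecutive disjoint paths, by (a). Let R be the rest of C, and assume |I(A)|≥|I(A′)|.

If R is empty, we obtain the prism when |I(A′)|≥2, and K₂,₃ when |I(A′)|=1. If R is nonempty and |I(A)|=1, we obtain F₁. In the remaining case, let p be the end of I(A) next to I(A′). The two sets A∪(I(A)−p) and I(A′), together with p,A′,R, give K₂,₃.

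(c) Contract A to a vertex a. Suppose x,y are nonadjacent neighbours of a and neither is a hub.

If |I(x)|≥3, reroute C through x. By (b) applied to a and y, the vertex y has no neighbour on the new hole. So I(y) lies in the interior of I(x). Contracting this interior gives M₁.

We may therefore assume |I(x)|,|I(y)|≤2. These sets meet, by (b) applied to {a,x} and {y}. If their union has three vertices, with middle vertex c, then c violates (a) for the hole (C−c)∪{x,a,y}. Otherwise their sizes are (1,1), (1,2) or (2,2), up to order, and we obtain F₂, F₁ or M₁ respectively. ∎

The next lemma controls how different atoms interact.

**Lemma 8.** Let G∈𝒞 be admissible, and let H,H′ be holes in different atoms. Every connected set containing H∪H′ contains a hub of H or of H′.

*Proof.* By (A2), a counterexample gives a connected admissible graph with hubless holes H,H′ and a clique K such that |K|≤3 and H∖K is anticomplete to H′∖K. Choose such a configuration with the fewest vertices. We no longer require membership in 𝒞.

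Suppose H and H′ are anticomplete. Contract the interior of a shortest path between them to a vertex q. Put q on each hole, by rerouting if it has at least three neighbours there, and otherwise by contracting it with a neighbour. We obtain F₂.

So the vertex set is H∪H′. Call k∈H′∖H a *cross vertex* if it has a neighbour in H∖K, and *long* if it has at least three neighbours on H. Use the same terms with H and H′ exchanged. Long vertices are cross vertices, and cross vertices lie in K.

Suppose there is no cross vertex. Then each hole meets K in a vertex or an edge. Contracting edges within K gives F₁ if both meet it in an edge, and F₂ otherwise.

Suppose there is a cross vertex, say k∈H′∖H, but no long vertex. Contract an edge from k to H∖K. Both cycles remain holes. A vertex off either hole now has at most three neighbours on it. This is a smaller configuration.

So we may assume that k∈H′∖H is long. Let p,q be the ends of its neighbourhood on H, and let H₁ be H rerouted through k. Minimality, applied to H₁∪H′, leaves two possibilities.

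1. All the removed vertices lie on H′. Then there is exactly one, say k′.
2. Some k′∈H′ is a hub of H₁. Then k′∈K∖H.

In both cases H′∩K={k,k′}. In case 2, the common neighbours of k,k′ on H form two paths, containing p and q respectively. Contracting an edge of either path would give a smaller configuration, because at most one of its ends is in K.

Thus in both cases p,q are the only common neighbours of k,k′ on H, and we may assume K⊆{k,k′,p}. If p has no neighbour in H′−{k,k′}, we obtain M₁ in case 1 and M₂ in case 2.

Otherwise p is long. The same analysis for p shows that |H∩K|=2. So H∩K={p,k′}, and case 1 holds for both k and p. Reroute H′ through p. The resulting hole and H₁ both contain the edge kp and avoid k′. They give F₁. ∎

## 5. K₄-free atoms

For a vertex c of a directed hole, let c⁺ and c⁻ be its successor and predecessor.

**Lemma 9.** Let C be a directed, dominating, hubless hole in an admissible graph. Suppose N(c) is a forest for every c∈C. Root each tree of N(c), with the tree containing c⁺ rooted at c⁺.

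For each vertex x, let σ(x) be the last vertex of the path N[x]∩C. Let x point to σ(x), and to its parent in N(σ(x)) if it has one. This directs every edge and is 1-perfect.

*Proof.* The out-neighbourhoods are cliques. Let xy be an edge. The paths N[x]∩C and N[y]∩C meet, by Lemma 7(b) if x,y∉C and trivially otherwise. So we may assume c=σ(x)∈N[y].

If y=c, or y is the parent of x in N(c), then x→y. Otherwise x is the parent of y. Since x∉N[c⁺] and c⁺ is a root, we have y∉N[c⁺]. Thus σ(y)=c and y→x. ∎

**Proposition 10.** Let X be a noncomplete, K₄-free, admissible atom.

(a) If a hole has two hubs, then X is the octahedron.

(b) Suppose a hole Z has exactly one hub u, and X≠Z+u. Then there is a path P, anticomplete to u and with two nonadjacent neighbours on Z, such that Z∪P contains a hubless hole.

(c) Every hole dominates X. If u is a hub of Z, then N(u) consists of Z and pendant vertices attached to Z.

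(d) X is 1-p.o.

(e) X has a circular-arc model with each point in at most three arcs.

*Proof.* **(a)** The two hubs are nonadjacent. Since the bipyramid is excluded, they and the hole induce an octahedron O.

Suppose X≠O. Take a shortest path x₁…xₖ outside O with x₁ adjacent to p and xₖ adjacent to q, for some nonadjacent p,q∈O. On each of the two holes of O through p and q, the vertex x₁ has a neighbour other than p,q. This follows from Lemma 7(a) if k=1. If k>1, it follows from Lemma 7(b) applied to x₁ and the rest of the path. These two neighbours, p and x₁ form a K₄, a contradiction.

**(b)** As X is an atom, some path outside Z+u has two nonadjacent neighbours on Z. Let P=x₁…xₖ be a shortest one. If k=1, then I(P) is a path with at least three vertices. If k>1, minimality and Lemma 7(b) give a path p–c–q of Z with

I(x₁)=I(P−xₖ)={p,c} and I(xₖ)=I(P−x₁)={c,q}.

In either case, let p,q be the ends of I(P), let M be its interior, and let R=Z∖I(P). Then R≠∅, and Z′=(Z∖M)∪P is a hole. By K₄-freeness, u is nonadjacent to x₁ and xₖ. By Lemma 7(a) for Z′, it is anticomplete to P.

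Suppose Z′ has a hub u′. Then u′∉Z+u. By K₄-freeness, u′ is nonadjacent to u and to the ends of M. By Lemma 7(a), it is anticomplete to M. The sets u,M,P,u′,R now contract to an induced 5-cycle complete to p and q. This is the bipyramid, a contradiction.

**(c)** Hubless holes dominate by Lemma 7(c). Domination is clear for wheels and the octahedron.

So suppose Z and u are as in (b) and Z does not dominate. By Lemma 7(c), u has a neighbour d anticomplete to Z. The hubless hole in Z∪P dominates, so d has a neighbour in P. Then u,P and d,p,q give K₂,₃.

Thus every vertex of N(u)∖Z has a neighbour on Z. By K₄-freeness and Lemma 7(a) it has only one. By K₄-freeness and Lemma 7(b), no two such vertices are adjacent.

**(d)** If no hole has a hub, all neighbourhoods are forests and Lemma 9 applies. The octahedron is a circular-arc graph. So assume that no hole has two hubs, and fix a hole Z with hub u.

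Call c∈Z *special* if N(c) contains a hole H_c. By (c), this is the only cycle in N(c). It contains u, because u has the two neighbours c⁺,c⁻ in N(c).

**Claim.** If m,m′ are distinct special vertices, then m′∈H_m.

Write H_m=u,x,P,x′ and H_{m′}=u,w,P′,w′ in cyclic order. Here P and P′ are paths in X−N[u].

First suppose P and P′ lie in different components of X−N[u]. The neighbours of P′ on H_m lie in {x,x′}. Since H_m dominates, Lemma 7(a) shows that one of these, say x, is complete to P′, and the other is anticomplete to P′. Lemma 7(b) gives w,w′∈N[x]. As w,w′ are nonadjacent, x is a hub of H_{m′}. So x=m′.

Now suppose P and P′ lie in the same component A. The set N(A)⊆N(u) contains no triangle. It contains no independent triple and no induced C₅, since K₂,₃ and the bipyramid are excluded. Hence |N(A)|≤4.

Assume m′∉{x,x′}. Then N(A)={x,m,x′,m′} and {w,w′}={x,x′}. So N(A) is a hole in N(u), and therefore equals Z.

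Let W be the set of common neighbours of m,m′ in P∪P′. Each vertex of W is adjacent to exactly one of x,x′, by Lemma 7(a) and the uniqueness of the hub. Two vertices of different types would give the bipyramid if adjacent, and K₂,₃ otherwise. So assume W is complete to x.

Then P∖W and P′∖W are disjoint nonempty paths. Each has a neighbour in both of the anticomplete connected sets W+x and {x′}. If the two paths are anticomplete, they and u give K₂,₃. Otherwise u, m, P∖W, P′∖W, m′ contract to an induced 5-cycle, and we obtain the bipyramid. This proves the claim.

So the special vertices are pairwise adjacent, and there are at most two. Direct Z, and apply Lemma 9 to X−u with the following roots.

A tree of N(c)−u contains at most one neighbour of u, unless c is special and the tree contains H_c−u. In that case it contains exactly two. Root each tree at a neighbour of u if there is one. When there are two, choose c⁺ if possible and never choose c⁻, and call the other one t_c.

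The set F={t_c : c is special} is a clique. Indeed, if m and m⁺ are both special, the claim gives t_{m⁺}=m, and t_m is adjacent to m. Each v∈N(u)∖F has σ(v)∈Z as its only out-neighbour. Let these vertices point to u, and let u point to F. The result is 1-perfect.

**(e)** We use a successor map, as in the in-round theorem of Aboulker, Aubian and Charbit [1]. Wheels have the required model, so assume X is not a wheel. By (a) and (b), X has no universal vertex. By (A3), every vertex has out-degree 1 or 2 in a 1-perfect orientation.

Let f(v) be the only out-neighbour of v, or the one that points to the other. Then every out-neighbour of v other than f(v) is an out-neighbour of f(v). Let Z be a cycle of f.

Suppose a vertex of Z points to some w∉Z. Then all of Z points to w, so Z is induced and Z+w is a wheel. For a component Q of X−Z−w, we have N(Q)∩Z⊆Out(Q). So N(Q) is a clique cutset, a contradiction.

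Thus no arc leaves Z. For a component Q of X−Z, Lemma 4(a) would make N(Q) a clique of size at most 2, and hence a cutset. So Z spans X.

In the cyclic order of Z, the set consisting of v and its in-neighbours is an interval ending at v. Two of these intervals meet exactly when their vertices are adjacent. Each point lies in at most three of them. ∎

**Lemma 11.** A connected admissible graph G∈𝒞 has at most one atom that is neither complete nor a wheel. If G is 2-connected and has an octahedron as an atom, it has no other noncomplete atom.

*Proof.* By Proposition 10, an atom that is neither complete nor a wheel is an octahedron or has a hubless hole. Lemma 8 excludes hubless holes in two different atoms.

Let O be an octahedron atom and Y another noncomplete atom. Assume that G is 2-connected if Y is a wheel. There are a hole H′ of Y and a path Q from H′ to O containing no hub of H′. (If Y is an octahedron, take a shortest path from Y to O and a hole through its end.) Choose Q shortest.

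The set T=(H′∪Q)∩O is a vertex or an edge. Together with any hub of H′ in O, it lies in the clique N(A(O,Y)). Hence O has a hole H that contains T and no hub of H′. The set H∪Q∪H′ contradicts Lemma 8. ∎

Theorem 2 follows from Proposition 10, Lemma 11 and (A4).

## 6. Admissible graphs in 𝒞 are 1-p.o.

Let G∈𝒞 be admissible and not 1-p.o., with the fewest vertices. Then G is connected, has no simplicial vertex, and is not an atom.

By (A4), for every atom X, each component of G−X equals A(X,Y) for some noncomplete atom Y. In particular, there are at least two noncomplete atoms.

### Step 1. G is 2-connected.

Suppose G is the union of two smaller graphs that meet in a cut vertex b. Orient both 1-perfectly. By Lemma 5 there is a bad path. It passes through b, and its end edges lie in holes on different sides.

No vertex of this induced path is a hub of either hole. Neither hole contains a hub of the other, since that hub would be b. This contradicts Lemma 8.

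By Lemma 11, the noncomplete atoms are therefore wheels, except possibly for one atom with a hubless hole.

### Step 2. The hubs of the wheel atoms are distinct and pairwise adjacent.

Let Z+b and Z′+b′ be two wheel atoms. Lemma 8 and Step 1 give b≠b′.

Suppose b,b′ are nonadjacent. By Lemma 8, Z and Z′ lie in different components U,U′ of G−{b,b′}. Every component has both b and b′ as neighbours. There is no third component, since K₂,₃ is excluded.

Let Q be an induced b–b′ path through U′. The proper induced subgraph U∪Q has a 1-perfect orientation. By Lemma 4(c) applied to U+b′, the vertex b′ has an out-neighbour in U. Since Q lies on a hole, it is directed from b to b′. So b has no out-neighbour in U.

Thus U∪{b,b′} has a 1-perfect orientation with sink b. Symmetrically, U′∪{b,b′} has one with sink b′. Their union is 1-perfect, a contradiction.

### Step 3. An atom X with a hubless hole is itself a hole.

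Suppose not. Let Y=Z+b be any wheel atom, and put A=A(X,Y) and K=N(A).

*Every hole of X contains b.* For hubless holes this follows from Lemma 8 and Step 1. In particular b∈K, and K−b≠∅ by Step 1. Suppose H⊆X−b is a hole. It dominates X, so H∪(N[A]−b) is connected. By Lemma 8, H has a hub in K−b. This hub is adjacent to b, so Proposition 10(b) gives a hubless hole avoiding b, a contradiction.

Since X has no universal vertex, (A3) now shows that every edge of X at b lies on a hole. In a circular-arc model, the arc of each neighbour of b therefore contains an end of the arc of b. So N(b)∩X can be partitioned into two cliques L and R. Deleting the edges between b and R makes X chordal. By (A4) we get the following rule, and its counterpart with L and R exchanged.

**(∗)** Suppose a graph is glued to X along a clique J with b∈J⊆L+b, and has a 1-perfect orientation with sink b. This orientation extends to X. The only new arcs leaving vertices of J go from b to R.

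Indeed, add the remaining vertices as sources and then direct b to R. In particular, for each a∈L, the atom X has a 1-perfect orientation in which b is the only out-neighbour of a.

The hubs of the wheel atoms form a clique contained in a hole. So there are at most two wheel atoms.

**Case 1: Y is the only wheel atom.** Then G=X∪A. By (A4), N[A] is built from Y by adding simplicial vertices, so it has a 1-perfect orientation with sink b. By (∗) we may assume K={a,a′,b} with a∈L and a′∈R.

Suppose a∈Z. The graph G−Y has only one component, and its neighbourhood lies in a triangle {a,b,c} of Y. Let P=Z−{a,c}. Orient X so that a points only to b, and extend this to G−P by (A4). Direct the path a–P–c from a to c, and let all of P point to b. This is 1-perfect, a contradiction. Hence a∉Z, and symmetrically a′∉Z. So Z⊆A.

Take holes H=a,b,h₁,…,h_m and H′=a′,b,h′₁,…,h′_l in X. Since h₁∈R, the vertex a′ is adjacent to a,b,h₁. It is a hub of H, because rerouting would otherwise give a hole avoiding b. Likewise a is a hub of H′.

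There is no edge hᵢh′ⱼ with i<m and j<l, since it would give a hole a,a′,hᵢ,h′ⱼ avoiding b. If h_m≠h′_l, then by Proposition 10(c), the only neighbour of h_m on H′ is a′, and the only neighbour of h′_l on H is a. Thus H∪H′ contracts to E(a,b|a′) and E(a′,b|a), possibly merged.

The following observation supplies the remaining gadget. We will use it again in Step 4.

**(†)** Let Z+b be a wheel atom. Let x,y be adjacent neighbours of b outside Z, each joined to Z by a path avoiding b and the other. Then Z and these paths contract to Λ(v|b), with x and y attached as in some Bᵢ.

To prove (†), note that the parts of both paths outside Z lie in one component of G−Z−b. By (A2), their neighbours on Z lie in one edge vv′. Contract their vertices other than x,y into v or v′. Then Z remains a hole, and x,y both have neighbours in {v,v′}. By Lemma 7(b) they have a common one, say v. This proves (†).

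Apply (†) to a,a′, using paths through A. We obtain Bᵢ or Bᵢ′, a contradiction.

**Case 2: there is a second wheel atom Z′+b′.** Define A′ and K′ for it in the same way. Every hole of X contains b and b′. So by (A3), they have no common neighbour in X.

If b′∉K and b∉K′, then (X−{b,b′})∪A∪A′ is connected and contradicts Lemma 8. So we may assume K={b,b′}.

Suppose b∉K′. Then A≠A′. Orient N[A′] with sink b′. Extend this to X by (∗) for b′, so that b′ points only to b. Orient N[A] with sink b. The union is a 1-perfect orientation of G.

Otherwise K′={b,b′} as well. Delete all of X except one hole. The resulting smaller graph has a 1-perfect orientation, and by symmetry we may assume b′→b. The successor of b on the hole has no neighbour outside X, so b has no out-neighbour outside X. Use (∗) to orient all of X so that b is the only out-neighbour of b′ in X. Again we get a 1-perfect orientation of G. This completes Step 3.

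### Step 4. Choosing directions for the holes.

The noncomplete atoms Yᵢ are now wheels Zᵢ+bᵢ, except possibly for one hole Zᵢ. For that atom, all references to bᵢ are omitted. The Zᵢ are exactly the holes of G.

By Lemma 8 they are edge-disjoint: a hole sharing an edge with another hole cannot contain a hub of it. By Step 2, each Zᵢ contains at most two of the hubs. We regard the direction of Zᵢ as a Boolean variable.

Say that *j pulls i* if bⱼ∈Zᵢ and some path from Zᵢ to Zⱼ avoids bᵢ and bⱼ. Let Qᵢⱼ be a minimal such path. By (A2), the clique N(A(Yᵢ,Yⱼ)) meets Zᵢ in an edge bⱼdᵢⱼ. Every minimal such path starts at dᵢⱼ and has its other vertices in A(Yᵢ,Yⱼ). Let ℓᵢⱼ be the literal "dᵢⱼ→bⱼ on Zᵢ".

The pull is *strict* if bᵢ∉Zⱼ. Otherwise i also pulls j. Let Φ be the formula with

- the clause ℓᵢⱼ whenever j strictly pulls i;
- the clause ℓᵢⱼ∨ℓⱼᵢ whenever i and j pull each other.

**Claim A.** Φ is unsatisfiable.

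Direct the holes arbitrarily. By Lemma 5 there is a bad path; let x₀…xₙ be a shortest one. Only its end edges are hole edges. Say they lie in Zᵢ and Zⱼ respectively. The path avoids bᵢ and bⱼ, and x₂∉Yᵢ. By (A2), the vertices x₂,…,xₙ lie in one component of G−Yᵢ. So i≠j.

By Lemma 8 we may assume bⱼ∈Zᵢ. Then j pulls i, dᵢⱼ=x₁, and ℓᵢⱼ is false. If bᵢ∈Zⱼ, then ℓⱼᵢ is false by symmetry. So a clause is violated, which proves Claim A.

Say that *j and k oppose on i* if both pull i and ℓᵢⱼ=¬ℓᵢₖ.

**Claim B.** If j and k oppose on i, then dᵢⱼ=bₖ and dᵢₖ=bⱼ.

Otherwise dᵢⱼ,bⱼ,bₖ,dᵢₖ are four consecutive vertices of Zᵢ. Then the set

(Zᵢ−{bⱼ,bₖ}) ∪ Qᵢⱼ ∪ Zⱼ ∪ Qᵢₖ ∪ Zₖ

is connected and avoids bⱼ and bₖ. This contradicts Lemma 8.

**Claim C.** Two opposing pulls cannot both be strict.

Suppose j and k pull i strictly and oppose on it. Put x=bⱼ and y=bₖ. The sets

Sⱼ=(Zⱼ∪Qᵢⱼ)−y and Sₖ=(Zₖ∪Qᵢₖ)−x

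are connected, avoid x and y, and are anticomplete to Zᵢ−{x,y}. So Zᵢ supplies E(x,y). Recall from (A2) that a connected set outside a wheel atom can be contracted into a neighbour on its hole without creating a chord.

If Sⱼ and Sₖ are anticomplete, contract Qᵢⱼ and Qᵢₖ. We obtain M₄.

Otherwise Lemma 8 gives x∈Zₖ or y∈Zⱼ; say x∈Zₖ. Then j pulls k, along a minimal path Q⊆Sⱼ∪Sₖ starting at z=dₖⱼ. The hole Zₖ supplies E(x,z|y), and Zₖ−{x,z} is anticomplete to (Zⱼ∪Q)−{y,z}. Contract Q, so that z lies on Zⱼ.

If y∈Zⱼ, then Q ended at dⱼₖ, the hole Zⱼ supplies E(y,z|x), and we obtain M₃. If y∉Zⱼ, then by (A2), y has at most one neighbour z′≠z on Zⱼ, and z′ is adjacent to z. If there is no such z′, we obtain M₅. If there is one, contracting yz′ gives M₃. This proves Claim C.

**Claim D.** If p and r oppose on q, and q and s oppose on r, then p=s.

Suppose p≠s, so that the four indices are distinct. We have b_p,b_r∈Z_q and b_q,b_s∈Z_r. By Claim B, Q_{qp} starts at b_r and Q_{rs} starts at b_q. Put

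S_p=Z_p∪Q_{qp} and S_s=Z_s∪Q_{rs}.

*If b_s∈S_p, then b_r,b_s∈Z_p.* Indeed, if b_r∉Z_p, then (S_p−b_r)∪Z_r is connected, contains Z_p and Z_r, and avoids b_p and b_r. This contradicts Lemma 8. So b_r∈Z_p, and S_p=Z_p. Symmetrically, if b_p∈S_s, then b_p,b_q∈Z_s.

The set S_p∪S_s is connected. By Lemma 8 and symmetry, we may assume b_s∈S_p. Hence b_r,b_s∈Z_p.

Suppose also b_p∈S_s. Then the four wheels meet the clique {b_p,b_q,b_r,b_s} as in M₆. By (A2), their parts outside this clique are pairwise anticomplete. So we obtain M₆.

Thus b_p∉S_s. Now r strictly pulls p through the common vertex b_s, so d_{pr}=b_s. The component of G−Y_p containing b_q has neighbourhood {b_p,b_r,b_s}, so it contains Q_{rs}. Hence s strictly pulls p, with d_{ps}=b_r. These two pulls oppose, contrary to Claim C. This proves Claim D.

**Conclusion.** Take a minimal unsatisfiable subformula of Φ. Each of its variables occurs with both signs, and each occurs at most twice in Φ. So its clauses, linked by shared variables, form a cycle or a path. A cycle is satisfiable, by letting each variable satisfy the next clause around it. We therefore have a path with a unit clause at each end.

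This gives indices i₀,i₁,…,i_{t+1} such that i_{a−1} and i_{a+1} oppose on i_a for 1≤a≤t. Moreover, i₀ strictly pulls i₁, and i_{t+1} strictly pulls i_t.

Claim C gives t≥2, and Claim D gives i₃=i₀. If t≥3, then also i₄=i₁. This puts b_{i₁} on Z_{i₀}, contrary to strictness. So t=2.

Put x=b_{i₁}, y=b_{i₂} and z=b_{i₀}. The holes Z_{i₁} and Z_{i₂} supply E(y,z|x) and E(x,z|y). By strictness, neither x nor y lies on Z_{i₀}. By Claim B, each is joined to Z_{i₀} by a path avoiding z and the other.

Outside {x,y,z}, the two E-gadgets are anticomplete to each other, to Z_{i₀} and to these paths, by (A2). Now (†) gives some Bᵢ, a contradiction.

Together with Lemma 6, this proves the equivalence in Theorem 1.

## 7. Minimality and sharpness

### Minimality of the list

The five old graphs are minimal by [10]. Each new graph is glued along cliques from complete graphs and from noncomplete *pieces*. The pieces are C=C₄, the 5-vertex wheel W, the 5-vertex atom T of M₁, and the 6-vertex atom S of M₂.

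| Graphs | Pieces |
|---|---|
| F₁, F₂ | C, C |
| M₁ | C, T |
| M₂ | C, S |
| M₃, M₄, M₅ | C, W, W |
| Bᵢ | W, W, W |
| Bᵢ′ | S, W |
| M₆ | W, W, W, W |

Deletions and contractions act on the pieces separately. So all induced minors of the new graphs lie in 𝒞. By the equivalence just proved, it suffices to show that no member of 𝓕 is a proper induced minor of a new graph.

A piece that is changed either becomes chordal or retains exactly one noncomplete atom. The possibilities for the latter are as follows.

- W becomes C, and only by deletion of its hub.
- T becomes C, and only if x or y is deleted or the two are identified.
- S becomes W, T or C. The last two require deleting x or y or identifying them.

In particular, the atoms K₂,₃, the prism and the bipyramid never arise. Every other member of 𝓕 needs at least two surviving pieces.

- In M₁ and M₂, keeping E(x,y) keeps x and y distinct. The only changed outcome has pieces C,W, which is not in the table.
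- In Bᵢ′, turning W into C deletes z and makes S chordal. So only a graph Bⱼ′ could result, and it has the same order.
- In the remaining graphs, of any two holes one contains the hub of the other. So the outcome C,C is impossible.
- In M₃, M₄ and M₅, every operation changes a piece, so the outcome C,W,W is lost.
- In Bᵢ and M₆, deleting a hub leaves at most two pieces, so C,W,W cannot arise. The graphs Bᵢ all have the same order. Finally, three wheels of M₆ span ten vertices, while those of Bᵢ span eleven.

This proves minimality.

The graphs B₂ and B₂′ contain K₅. The graphs B₀ and B₁ have a K₃,₃ minor with one side {x,y,z}, but they are clique-sums of planar graphs and hence K₅-minor-free. The other eight new graphs are glued from planar graphs along edges and facial triangles, so they are planar. So are the five old graphs. This completes the proof of Theorem 1. ∎

### An atom with ω=4 that is not circular-arc

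Consider the following orientation on eight vertices.

| Vertex | c₁ | c₂ | c₃ | c₄ | z | a | w | x |
|---|---|---|---|---|---|---|---|---|
| Out-neighbours | c₂,w,z | c₃,z | c₄,z | c₁,z | a,w | w,x | x,c₂ | c₂,c₃ |

It is 1-perfect, and the underlying graph has clique number 4. The graph is an atom: start with the hole c₁wxc₃c₄ and add c₂, z and a in turn, each having two nonadjacent earlier neighbours.

The vertex a has no neighbour on the hole c₁c₂c₃c₄. In a circular-arc graph every hole dominates, so this graph is not circular-arc.

It is not an intersection graph of connected subgraphs of a cactus either, because any noncomplete atom with such a model is circular-arc (compare [9]). To see this, note that the subgraphs containing a given cut vertex of the cactus form a clique. All the other subgraphs therefore lie on one side of that vertex. Following these sides in the block tree leads to a block that meets every subgraph. Restricting the subgraphs to that block gives a circular-arc model.

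## References

1. P. Aboulker, G. Aubian, P. Charbit, Decomposing and colouring some locally semicomplete digraphs, *European J. Combin.* 106 (2022).
2. B. Aspvall, M. F. Plass, R. E. Tarjan, A linear-time algorithm for testing the truth of certain quantified Boolean formulas, *Inform. Process. Lett.* 8 (1979).
3. J. Bang-Jensen, J. Huang, E. Prisner, In-tournament digraphs, *J. Combin. Theory Ser. B* 59 (1993).
4. N. Bousquet, C. Dallard, M. Dumas, C. Hilaire, M. Milanič, A. Perez, N. Trotignon, Induced minor models. I. Structural properties and algorithmic consequences, arXiv:2402.08332.
5. B. Brešar, T. R. Hartinger, T. Kos, M. Milanič, 1-perfectly orientable K₄-minor-free and outerplanar graphs, arXiv:1604.04598.
6. C. Dallard, M. Milanič, K. Štorgel, Treewidth versus clique number. I. Graph classes with a forbidden structure, arXiv:2006.06067.
7. C. Dallard, M. Milanič, K. Štorgel, Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure, arXiv:2206.15092.
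8. G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961).
9. F. Gavril, Intersection graphs of Helly families of subtrees, *Discrete Appl. Math.* 66 (1996).
10. T. R. Hartinger, M. Milanič, Partial characterizations of 1-perfectly orientable graphs, arXiv:1411.6663.
11. H.-G. Leimer, Optimal decomposition by clique separators, *Discrete Math.* 113 (1993).
12. D. J. Skrien, A relationship between triangulated graphs, comparability graphs, proper interval graphs, proper circular-arc graphs, and nested interval graphs, *J. Graph Theory* 6 (1982).
13. J. Urrutia, F. Gavril, An algorithm for fraternal orientation of graphs, *Inform. Process. Lett.* 41 (1992).
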